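\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\LD}{\mathcal{L}_D}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\ve}{\overline{\mathsf{ev}}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fun}{\Rightarrow}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\cond}{\mathbin{\triangleleft}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\btt}{\mathsf{tt}}
\newcommand{\bff}{\mathsf{ff}}
\newcommand{\ite}{\mathsf{if}}
\newcommand{\inj}{\mathsf{in}}

\begin{document}

\title{Duality and Degeneracy of Interaction Laws:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Duality and Degeneracy of Interaction Laws}
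\institute{}
\maketitle

\begin{abstract}
Katsumata, Rivas and Uustalu showed that the greatest monad interacting
with a comonad is its dual, and that the greatest comonad interacting
with a monad is its Sweedler dual. We prove this without a lax monoidal
structure on dualization, duoidal categories or coalgebras: the dual of
a comonad is a monad because it is the final object of a monoidal
category. We also reduce the proof of their degeneracy theorem for
associative operations to a few equations about if-then-else. This proof
works in any distributive category, and it avoids a step of the original
that fails in general extensive categories.
\end{abstract}

\section{Introduction}

Why should the dual of a comonad be a monad?

Katsumata, Rivas and Uustalu~\cite{KRU} model effectful computations by
a monad $T$, the machines serving their requests by a comonad $D$, and
the protocol between the two by an \emph{interaction law}
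$TX \times DY \to X \times Y$. Their main result identifies the greatest
partner on either side. Interaction laws of $T$ and $D$ correspond to
monad maps from $T$ to the dual $D^\circ$, and also to comonad maps from
$D$ to the Sweedler dual $T^\bullet$. A second result limits what
interaction can do: if $T$ has an associative binary operation, no
machine can distinguish $x * y * z$ from $x * z$. The first result is
the one announced in their abstract, and the second is the numbered
theorem with the longest proof. We treat both.

Our contributions are as follows.
\begin{enumerate}[label=(\roman*)]
\item We prove the duality result, for maps of interaction laws as well
  as for objects (Sections~\ref{sec:ff} and~\ref{sec:mc}). Its
  substantial part concerns $D^\circ$. The argument in~\cite{KRU} rests
  on the lax monoidality of $(-)^\circ$, whose coherence conditions
  involve the duals of triple composites. Ours needs no dual other than
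  $D^\circ$, and all three monad axioms follow from finality. The part
  about $T^\bullet$ is, here as there, an unfolding of its definition.
\item We prove the degeneracy theorem for associative operations without
  pullbacks or diagram chases (Section~\ref{sec:deg}). The same
  observation about conditionals also gives the theorems of~\cite{KRU}
  on commutative operations and coassociative cooperations.
\end{enumerate}
No result of~\cite{KRU} is used. References to it follow the arXiv
version.

Throughout, $\C$ is a category with finite products; further assumptions
are made where needed. Functors and natural transformations are not
assumed strong. As in~\cite{KRU}, a statement about a dual or a Sweedler
dual is conditional on its existence, and collections of natural
transformations may be large. Variables such as $x : X$ denote
generalized elements, that is, maps $\Gamma \to X$ from a common
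arbitrary object $\Gamma$.

\section{Functor-functor interaction}
\label{sec:ff}

\subsection{Functor-functor interaction laws}

A \emph{law of $F$, $G$}, for endofunctors $F$ and $G$ on $\C$, is a
family $\phi_{X,Y} : FX \times GY \to X \times Y$ natural in $X$ and
$Y$. We use two operations on laws.

\paragraph{Stretching}
For natural transformations $f : F' \to F$ and $g : G' \to G$, put
$\phi[f,g] = \phi \circ (f \times g)$. This is a law of $F'$, $G'$, and
$\phi[f,g][f',g'] = \phi[f \circ f', g \circ g']$.

\paragraph{Sequencing}
If $\chi$ is a law of $J$, $K$, then
$(\phi \seq \chi)_{X,Y} = \chi_{X,Y} \circ \phi_{JX,KY}$ is a law of
$F \cdot J$, $G \cdot K$. Sequencing is composition in $\C$, so it is
associative. Its unit is the law $\I_{X,Y} = \id_{X \times Y}$ of $\Id$,
$\Id$.

\medskip
For $j : J' \to J$ and $k : K' \to K$, naturality of $\phi$ moves
$j \times k$ past $\phi$, where it becomes $Fj \times Gk$. Hence
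\begin{equation}\label{eq:int}
\phi[f,g] \seq \chi[j,k] = (\phi \seq \chi)[f \cdot j,\, g \cdot k].
\end{equation}

A \emph{map of laws} $(F,G,\phi) \to (F',G',\phi')$ is a pair
$f : F \to F'$, $g : G' \to G$ with $\phi[\id,g] = \phi'[f,\id]$.

\subsection{The dual of a functor}

For Cartesian closed $\C$, the \emph{dual} of $G$ is
$G^\circ X = \int_Y GY \fun (X \times Y)$. Projecting from the end and
evaluating gives a law $\ev^G$ of $G^\circ$, $G$. Swapping the two
factors in its domain and codomain gives a law $\ve^G$ of $G$,
$G^\circ$.

\begin{proposition}\label{prop:ff}
Every law of $F$, $G$ is $\ev^G[a,\id]$ for a unique
$a : F \to G^\circ$. It is also $\ve^F[\id,k]$ for a unique
$k : G \to F^\circ$.
\end{proposition}
\begin{proof}
By currying, a law is a family $FX \to (GY \fun (X \times Y))$ that is
natural in $X$ and a wedge in $Y$. Such a family factors uniquely
through the end. The second claim is the first with the factors swapped.
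\qed\end{proof}

So the greatest functor interacting with a given functor is its dual.
Nothing else about ends or exponentials will be used. In particular, the
canonical maps $g^\circ : G^\circ \to G'^\circ$ (for $g : G' \to G$),
$\ee : \Id \to \Id^\circ$ and
$\mm : G^\circ \cdot G^\circ \to (G \cdot G)^\circ$ of~\cite{KRU} are
the ones determined by
\begin{equation}\label{eq:can}
\ev^{G'}[g^\circ,\id] = \ev^G[\id,g], \quad
\ev^{\Id}[\ee,\id] = \I, \quad
\ev^{G \cdot G}[\mm,\id] = \ev^G \seq \ev^G .
\end{equation}
Swapping factors preserves sequencing, so (\ref{eq:can}) also holds with
$\ve$ for $\ev$ and the two entries of each bracket exchanged.

\section{Monad-comonad interaction}
\label{sec:mc}

\subsection{Monad-comonad interaction laws}

A \emph{monad-comonad law} of a monad $(T,\eta,\mu)$ and a comonad
$(D,\eps,\delta)$ is a law $\psi$ of $T$, $D$ such that
\begin{equation}\label{eq:mc}
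\psi[\eta,\id] = \I[\id,\eps], \qquad
\psi[\mu,\id] = (\psi \seq \psi)[\id,\delta].
\end{equation}
A map of monad-comonad laws is a map of laws $(f,g)$ in which $f$ is a
monad map and $g$ is a comonad map.

If $f : T' \to T$ is a monad map and $g : D' \to D$ is a comonad map,
then $\psi[f,g]$ is again a monad-comonad law. Indeed,
$\psi[f \circ \eta', g] = \I[\id, \eps \circ g] = \I[\id,\eps']$, and by
(\ref{eq:int}),
\[
\psi[f \circ \mu', g]
= (\psi \seq \psi)[f \cdot f,\, (g \cdot g) \circ \delta']
= (\psi[f,g] \seq \psi[f,g])[\id,\delta'].
\]

\subsection{The dual of a comonad}

\begin{theorem}\label{thm:dual}
Let $D$ be a comonad whose underlying functor has a dual. There is a
unique monad structure on $D^\circ$ that makes $\ev^D$ a monad-comonad
law. For every monad $T$, the assignment $a \mapsto \ev^D[a,\id]$ is a
bijection from monad maps $T \to D^\circ$ to monad-comonad laws of $T$,
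$D$.
\end{theorem}
\begin{proof}
Let $\LD$ be the category of pairs $(F,\phi)$ with $\phi$ a law of $F$,
$D$. Its maps $(F,\phi) \to (F',\phi')$ are the $f : F \to F'$ with
$\phi = \phi'[f,\id]$. Define the \emph{convolution} of such laws, and
its unit, by
\[
\phi \otimes \chi = (\phi \seq \chi)[\id,\delta], \qquad
\uu = \I[\id,\eps].
\]
By (\ref{eq:int}) and the comonad axioms,
\begin{gather*}
\phi[f,\id] \otimes \chi[j,\id] = (\phi \otimes \chi)[f \cdot j, \id],\\
\uu \otimes \phi = \phi[\id, \eps D \circ \delta] = \phi
  = \phi[\id, D\eps \circ \delta] = \phi \otimes \uu,\\
\begin{aligned}
(\phi \otimes \chi) \otimes \omega
 &= (\phi \seq \chi \seq \omega)[\id, \delta D \circ \delta]\\
 &= (\phi \seq \chi \seq \omega)[\id, D\delta \circ \delta]
  = \phi \otimes (\chi \otimes \omega).
\end{aligned}
\end{gather*}
Thus $\LD$ is strict monoidal, with unit $(\Id,\uu)$, tensor
$(F \cdot J, \phi \otimes \chi)$ on objects and tensor $f \cdot j$ on
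maps. Conditions (\ref{eq:mc}) say that $\eta$ and $\mu$ are maps in
$\LD$. So the monoids in $\LD$ are exactly the monads equipped with a
monad-comonad law with $D$.

By Proposition~\ref{prop:ff}, $(D^\circ,\ev^D)$ is final in $\LD$. It
therefore receives unique maps $\hat\eta$ from the unit and $\hat\mu$
from its tensor square. These make it a monoid, since each monoid axiom
equates two maps into the final object.

Now let $T$ be a monad, $a : T \to D^\circ$ a natural transformation and
$\psi = \ev^D[a,\id]$. The four sides of (\ref{eq:mc}) are, in order,
the stretchings of $\ev^D$ along
\[
a \circ \eta, \qquad \hat\eta, \qquad a \circ \mu, \qquad
\hat\mu \circ (a \cdot a).
\]
By Proposition~\ref{prop:ff}, $\psi$ satisfies (\ref{eq:mc}) if and only
if $a$ is a monad map.
\qed\end{proof}

This is the monad structure given in~\cite{KRU}. When $\ee$ and $\mm$
exist, (\ref{eq:can}) gives $\ev^D[\eps^\circ \circ \ee, \id] = \uu$ and
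$\ev^D[\delta^\circ \circ \mm, \id] = \ev^D \otimes \ev^D$. Hence
$\hat\eta = \eps^\circ \circ \ee$ and $\hat\mu = \delta^\circ \circ \mm$.

\begin{example}
On $\Set$, the comonad $DY = A \times Y$ has dual $D^\circ X = A \fun X$,
with $\ev\,(t,(a,y)) = (t\,a, y)$. Then
$(\ev \otimes \ev)(t,(a,y)) = (t\,a\,a, y)$, so $\hat\mu$ is the
multiplication of the reader monad.
\end{example}

\subsection{The Sweedler dual of a monad}

Let $T$ be a monad and $D$ a comonad. Call $k : D \to T^\circ$
\emph{admissible} if
\begin{equation}\label{eq:adm}
\eta^\circ \circ k = \ee \circ \eps, \qquad
\mu^\circ \circ k = \mm \circ (k \cdot k) \circ \delta .
\end{equation}
The \emph{Sweedler dual} of $T$ is defined in~\cite{KRU} as a comonad
$T^\bullet$ with an admissible $\iota : T^\bullet \to T^\circ$ such that
every admissible $k : D \to T^\circ$ is $\iota \circ h$ for a unique
comonad map $h$.

\begin{theorem}\label{thm:sw}
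The law $\ve^T[\id,k]$ is a monad-comonad law if and only if $k$ is
admissible. If $T^\bullet$ exists, then
$h \mapsto \ve^T[\id, \iota \circ h]$ is a bijection from comonad maps
$D \to T^\bullet$ to monad-comonad laws of $T$, $D$.
\end{theorem}
\begin{proof}
Put $\psi = \ve^T[\id,k]$. Stretch $\ve^{\Id}$ along the two sides of
the first equation of (\ref{eq:adm}), and $\ve^{T \cdot T}$ along the
two sides of the second. By (\ref{eq:can}) and (\ref{eq:int}), the
results are, in order,
\[
\psi[\eta,\id], \qquad \I[\id,\eps], \qquad \psi[\mu,\id], \qquad
(\psi \seq \psi)[\id,\delta].
\]
So (\ref{eq:adm}) is equivalent to (\ref{eq:mc}) by
Proposition~\ref{prop:ff}. In particular, $\ve^T[\id,\iota]$ is a
monad-comonad law, and so is its stretching along any comonad map $h$.
Bijectivity is now the defining property of $\iota$.
\qed\end{proof}

\paragraph{Maps of interaction laws}
Let $(F,G,\phi)$ correspond to $a$ and $k$ as in
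Proposition~\ref{prop:ff}, and let $(F',G',\phi')$ correspond to $a'$
and $k'$. By (\ref{eq:can}), the condition
$\phi[\id,g] = \phi'[f,\id]$ on a map of laws is equivalent to
$g^\circ \circ a = a' \circ f$, and also to
$k \circ g = f^\circ \circ k'$.

For a monad map $f : T \to T'$, the monad-comonad law
$\ve^{T'}[f,\iota']$ equals $\ve^T[\id, \iota \circ f^\bullet]$ for a
unique comonad map $f^\bullet : T'^\bullet \to T^\bullet$. If two
monad-comonad laws correspond to $h$ and $h'$, the condition on $(f,g)$
therefore reads
$\ve^T[\id, \iota \circ h \circ g]
 = \ve^T[\id, \iota \circ f^\bullet \circ h']$.
By Theorem~\ref{thm:sw}, this means $h \circ g = f^\bullet \circ h'$.

We have now obtained the whole duality result.

\begin{corollary}
Wherever the duals involved exist, the following categories are
isomorphic. In each, a map is a monad map $f : T \to T'$ together with a
comonad map $g : D' \to D$, subject to the equation shown.
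\begin{enumerate}[label=(\roman*)]
\item[(o)] Monad-comonad laws $(T,D,\psi)$, with
  $\psi[\id,g] = \psi'[f,\id]$.
\item Triples $(T,D,a)$ where $a : T \to D^\circ$ is a monad map, with
  $g^\circ \circ a = a' \circ f$.
\item Triples $(T,D,k)$ where $k : D \to T^\circ$ is admissible, with
  $k \circ g = f^\circ \circ k'$.
\item Triples $(T,D,h)$ where $h : D \to T^\bullet$ is a comonad map,
  with $h \circ g = f^\bullet \circ h'$.
\end{enumerate}
Among monad-comonad laws with fixed $D$, the law of $D^\circ$, $D$ is
final. Among those with fixed $T$, the law of $T$, $T^\bullet$ is
initial.
\end{corollary}

\section{Degeneracy results}
\label{sec:deg}

In this section, $\C$ is \emph{distributive}: it has finite coproducts,
and each $A \times (-)$ preserves them. Every extensive category with
finite products is distributive~\cite{CLW}, so this includes the setting
of~\cite{KRU}.

\subsection{Conditionals}

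Let $\Bool = 1 + 1$, with coprojections $\btt$ and $\bff$. Since
$\Bool \times W \cong W + W$, there is a map
$\ite : \Bool \times X \times X \to X$ with $\ite(\btt,x,y) = x$ and
$\ite(\bff,x,y) = y$. For the same reason, an identity in a variable
$b : \Bool$ holds as soon as it holds for $\btt$ and $\bff$. Write
$x \cond y$ for $\ite(b,x,y)$, with the same $b$ throughout. Checking
the two cases gives, for any map $h$,
\[
x \cond x = x, \qquad
(x \cond y) \cond (x' \cond y') = x \cond y', \qquad
h(x \cond y) = hx \cond hy .
\]
The first two identities yield the \emph{rectangle rule}:
\begin{equation}\label{eq:rect}
\text{if } p = x \cond y = x' \cond y', \text{ then }
p = p \cond p = x \cond y'.
\end{equation}

\begin{lemma}\label{lem:cond}
Let $\alpha_X : X \times X \times S \to X \times W$ be natural in $X$,
and let $s : S$. There is a $b : \Bool$ such that, for all $X$ and all
$x, y : X$,
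\[
\alpha_X(x,y,s) = \alpha_X(x,x,s) \cond \alpha_X(y,y,s).
\]
\end{lemma}
\begin{proof}
We compare components. The $W$-component of $\alpha_X(x,y,s)$ does not
depend on $x$ or $y$, by naturality with respect to $X \to 1$. Write
$a(x,y)$ for the $X$-component and put $b = a(\btt,\bff)$. Naturality
says that $a$ commutes with every map of $\C$. In particular, it
commutes with $\ite$ and with the projections out of
$\Bool \times X \times X$. Therefore
\begin{align*}
a(x,y) &= a\bigl(\ite(\btt,x,y),\, \ite(\bff,x,y)\bigr)
        = \ite\bigl(a((\btt,x,y),\, (\bff,x,y))\bigr)\\
       &= \ite\bigl(b,\, a(x,x),\, a(y,y)\bigr). \tag*{$\square$}
\end{align*}
\end{proof}

\subsection{Monads with an associative operation}

A \emph{binary operation} of a functor $F$ is a natural family
$c_X : X \times X \to FX$. For a binary operation of a monad $T$ and
$u, v : TX$, put $u * v = \mu_X(c_{TX}(u,v))$. Then
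$\eta x * \eta z = c(x,z)$, by naturality of $c$ and
$\mu \circ T\eta = \id$. The operation is \emph{associative} if
$\eta x * c(y,z) = c(x,y) * \eta z$ for all $X$ and $x,y,z : X$.

\begin{theorem}[{\cite[Theorem~3]{KRU}}]\label{thm:ass}
Let $c$ be an associative binary operation of $T$, and let $\psi$ be a
monad-comonad law of $T$, $D$. Then, for all $x,y,z : X$ and $d : DY$,
\[
\psi(\eta x * c(y,z),\, d) = \psi(c(x,z),\, d)
 = \psi(c(x,y) * \eta z,\, d).
\]
\end{theorem}
\begin{proof}
Let $\alpha_Z = \psi_{Z,DY} \circ (c_Z \times \id)$. The second equation
of (\ref{eq:mc}) gives
$\psi(u * v, d) = \psi(\alpha_{TX}(u,v,\delta d))$. Put
$r(u) = \psi(u * u, d)$. By Lemma~\ref{lem:cond} with $s = \delta d$,
\[
\psi(u * v, d) = r(u) \cond r(v) \qquad \text{for all } u, v : TX.
\]
Associativity thus gives
$r(\eta x) \cond r(c(y,z)) = r(c(x,y)) \cond r(\eta z)$. By
(\ref{eq:rect}), both sides equal $r(\eta x) \cond r(\eta z)$, which is
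$\psi(\eta x * \eta z, d) = \psi(c(x,z), d)$.
\qed\end{proof}

\begin{example}
The proof in~\cite{KRU} splits $DY$ into two summands according to the
value that $c(\btt,\bff)$ returns. It then asserts that $c(x,y)$ returns
$x$ on the first summand and $y$ on the second. This is true in $\Set$,
but it does not follow from the stated hypotheses.

Let $\C$ be the category of sets equipped with an idempotent endomap
$\sigma$. It is a presheaf topos, hence extensive. Take $T = D = \Id$,
$\psi = \I$ and $c(x,y) = \sigma x$. This operation is natural and
associative. Since $c(\btt,\bff) = \btt$, the first summand is all of
$DY$. For $Y = 1$, the assertion becomes $\sigma x = x$, which is false
when $X$ has two elements and $\sigma$ is constant. Lemma~\ref{lem:cond}
avoids the problem because it never evaluates $a(x,x)$.
\end{example}

\subsection{Commutative operations and coassociative cooperations}

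\begin{theorem}[{\cite[Theorem~2]{KRU}}]
Let $\C$ be extensive, and let $F$ have a binary operation with
$c(x,y) = c(y,x)$. If there is a law $\phi$ of $F$, $G$, then
$GY \cong 0$ for all $Y$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cond} to
$\alpha_X = \phi_{X,Y} \circ (c_X \times \id)$ and $s = \id_{GY}$, with
$a$ as in its proof. Naturality with respect to $\btt, \bff : 1 \to \Bool$
gives $a(\btt,\btt) = \btt$ and $a(\bff,\bff) = \bff$. Commutativity
then gives $\btt \cond \bff = \bff \cond \btt$. By (\ref{eq:rect}), this
element equals both $\btt \cond \btt$ and $\bff \cond \bff$. So
$\btt = \bff$ as maps $GY \to \Bool$. In an extensive category,
coproducts are disjoint and the initial object is strict~\cite{CLW}.
Hence there is a map $GY \to 0$, and it is invertible.
\qed\end{proof}

\begin{theorem}[{\cite[Theorem~4]{KRU}}]
Let $D$ be a comonad and let $c_Y : DY \to Y + Y$ be natural. Suppose
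that the maps
\[
(\eps_Y + c_Y) \circ c_{DY} \circ \delta_Y, \quad
(c_Y + \eps_Y) \circ c_{DY} \circ \delta_Y \;:\; DY \to Y + Y + Y
\]
are equal. Then both are $[\inj_1,\inj_3] \circ c_Y$.
\end{theorem}
\begin{proof}
Let $d : DY$ and $z = c_{DY}(\delta d)$. Put $w = [\id,\id]\,z$ and
$b = ({!} + {!})\,z$. Then $z = \mathsf{inl}\,w \cond \mathsf{inr}\,w$,
as this identity in $z$ holds on both summands of $DY + DY$. The
hypothesis reads
\[
\inj_1(\eps w) \cond [\inj_2,\inj_3](c\,w)
 = [\inj_1,\inj_2](c\,w) \cond \inj_3(\eps w).
\]
By (\ref{eq:rect}), both sides equal
$\inj_1(\eps w) \cond \inj_3(\eps w) = [\inj_1,\inj_3]((\eps + \eps)\,z)$.
Finally, $(\eps + \eps)\,z = c_Y(D\eps\,(\delta d)) = c_Y\,d$ by
naturality of $c$.
\qed\end{proof}

\section{Related work}

The notions studied here and the statements proved, apart from the
weakened hypotheses, are due to Katsumata, Rivas and Uustalu~\cite{KRU}.
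So are stretching and sequencing, the latter being their tensor of
functor-functor laws. They obtain the monad $D^\circ$ from the lax
monoidality of $(-)^\circ$, which they first state directly and later
derive from a duoidal structure involving Day convolution. McDermott,
Rivas and Uustalu~\cite{MRU} develop the duoidal approach further.
Uustalu and Voorneveld~\cite{UV} describe interaction laws by functors
between categories of algebras and coalgebras.

The closest work to Section~\ref{sec:mc} is Garner's~\cite{Gar}. For
accessible monads and comonads on $\Set$, he identifies the dual and the
Sweedler dual with the two halves of an adjunction defined through
coalgebras and comodels. He also computes both explicitly, which we do
not attempt. Our proof needs neither accessibility nor a passage to
coalgebras. Its ingredients are classical: the tensor of $\LD$ is
modeled on convolution over a coalgebra~\cite{Swe}, and obtaining a
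monoid from a final object is the usual argument for endomorphism
objects and codensity monads (see, e.g.,~\cite{Lei}).

On the degeneracy side, Uustalu~\cite{Uus} computed the runners of the
nonempty list monad, and Pattinson and Schr\"oder~\cite{PS} observed the
obstruction from commutative operations. The identities for $\cond$
belong to the standard algebra of if-then-else~\cite{Ber}.
Lemma~\ref{lem:cond} is a relative of the correspondence between
decomposition operators and central elements in Church
algebras~\cite{BLPS}, except that our operations need not be idempotent.
The gap between natural and strong natural transformations, which lies
behind our counterexample, is discussed by McDermott and
Uustalu~\cite{MU}.

\section{Conclusion and future work}

The duality theorem comes down to the interchange law (\ref{eq:int}) and
finality. The degeneracy theorems come down to the rectangle rule and
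the fact that natural operations commute with conditionals. Neither
argument addresses the existence of duals. It would be interesting to
find an equally elementary construction of the Sweedler dual over a
general base category.

\end{document}
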